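\documentclass[11pt, reqno]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newenvironment{prf}{\medskip
\noindent {\em Proof.}}{\hfill $\square$ \medskip}
\newenvironment{rmk}{\medskip
\noindent {\bf Remark.}}{\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\lap}{\triangle}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\title{A Short Proof of Wang's Theorem on the $L^2$ Cohomology
of a Convex Cocompact Hyperbolic Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X.~Wang's vanishing and rigidity theorem for $L^2$
harmonic forms on a convex cocompact hyperbolic manifold. Integration along
geodesic rays turns a harmonic form into scalar eigenfunctions, and rigidity
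then comes from the maximum principle and linear algebra.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The size of the limit set of a Kleinian group restricts the degrees in which
the quotient manifold $M$ can carry $L^2$ harmonic forms. Write $\cH^p(M)$ for
the space of such forms of degree $p$. In \cite{wa} X.~Wang obtained the
following sharp result.

\begin{thm}[Wang]\label{main}
Assume that the hyperbolic manifold $M=\Hy^{n+1}/\Gamma$ is convex cocompact
and that its limit set has Hausdorff dimension $\delta>n/2$.
\begin{enumerate}
\item $\cH^p(M)=0$ for every $p<n-\delta$.
\item Assume further that $\delta$ is an integer and
$\cH^{n-\delta}(M)\neq 0$. Then this space is one dimensional, and $M$ is a
twisted warped product (see Section \ref{model}) of $\Hy^{n-\delta}$ with a
compact hyperbolic $(\delta+1)$-manifold.
\end{enumerate}
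\end{thm}

Given $\omega\in\cH^p(M)$, Wang shows that $\phi=|\omega|^{(n-p)/(n-p+1)}$
satisfies
\begin{equation}\label{sub}
\lap\phi+p(n-p)\phi\geq 0
\end{equation}
and compares this with Sullivan's formula for the bottom of the spectrum.
He gets (\ref{sub}) from the Bochner formula and the refined Kato inequality
of \cite{cgh}. To integrate it he needs the asymptotic expansions of Mazzeo
and Phillips \cite{mp}. Rigidity is the longest part: it starts from the
equality case in \cite{cgh} and determines the geometry of the level sets
of $\phi$.

Several other arguments are known. Carron and Pedon \cite{cp} prove part 1 by
estimating the resolvent of the Hodge Laplacian on $\Hy^{n+1}$. Carron
\cite{ca} extends part 2 to more general groups. He uses Agmon estimates in
place of the expansions and keeps the refined Kato inequality and the analysis
of level sets. For ordinary homology there are bounds and rigidity theorems of
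Izeki \cite{iz} and of Kapovich \cite{ka}. Kapovich shrinks cycles with the
natural map of Besson, Courtois and Gallot and then applies the
Federer--Fleming deformation lemma. Connell, McReynolds and S.~Wang \cite{cmw}
simplify the shrinking by using a gradient flow. These results are transferred
to $\cH^p(M)$ by Mazzeo's Hodge theorem \cite{ma}.

We keep Wang's plan of comparing a solution of (\ref{sub}) with Sullivan's
formula, but we use a different function $\phi$. Integrating $\omega$ along
the geodesic rays which end at a point $\theta\in S^n$ gives a vector valued
function $F_\theta$ with $\lap F_\theta+p(n-p)F_\theta=0$. We take
$$\phi=\max_\theta|F_\theta|.$$
Then (\ref{sub}) holds because $\phi$ is a supremum of solutions, and
$\phi\in L^2(M)$ by Minkowski's inequality. In the borderline case the maximum
principle shows that $F_\theta$ is $\phi$ times a constant vector for every
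limit point $\theta$. Comparing two limit points then proves part 2.

Thus we need no Bochner formula, refined Kato inequality, analysis near the
conformal boundary, Hodge isomorphism or study of level sets. Apart from
textbook facts, the only result quoted is Sullivan's formula, which concerns
functions and is also used in \cite{wa}. The argument extends to all complete
hyperbolic manifolds, as we explain at the end.

The integral defining $F_\theta$ is not new. Up to the Hodge star it is the
Poincar\'e lemma with center at infinity, and integration along geodesics is
the usual way to find bounded primitives in negative curvature (see Gromov
\cite{gr}). For $p=1$ the computation in Lemma \ref{eigen} amounts to passing
from $\operatorname{div}(y^{a}\nabla u)=0$ to its conjugate equation, as in
\cite{cs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{pre}
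Throughout, $\Gamma$ is a discrete torsion-free group of isometries of
$\Hy^{n+1}$, with limit set $\Lambda\subset S^n$ and quotient $M$. We do not
assume that $M$ is orientable. Functions and forms on $M$ are identified with
their lifts, and $B(z,r)$ always denotes a ball in $\Hy^{n+1}$.

If $\Gamma$ is nonelementary, that is, if $\Lambda$ is infinite, then every
nonempty closed $\Gamma$-invariant subset of $S^n$ contains $\Lambda$. Convex
cocompactness means that the convex hull of $\Lambda$ has compact quotient. It
gives a positive lower bound for the injectivity radius of $M$, because the
nearest point projection to the hull commutes with $\Gamma$ and does not
increase distances.

Let $\lap=\operatorname{div}\operatorname{grad}$, and let $\lambda_0$ be the
bottom of the spectrum of $-\lap$ on $M$. It is the infimum of
$\int_M|\nabla u|^2/\int_M u^2$ over all nonzero $u\in W^{1,2}(M)$.

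\begin{thm}[Sullivan {\cite[Theorem 2.21]{su}}]\label{sul}
If $M$ is convex cocompact and $\Lambda$ has Hausdorff dimension
$\delta>n/2$, then $\lambda_0=\delta(n-\delta)$.
\end{thm}

Let $\omega\in\cH^p(M)$. Since $M$ is complete, $d\omega=0$ and $d^*\omega=0$.
Put
$$E_r(z)=\Big(\int_{B(z,r)}|\omega|^2\Big)^{1/2}.$$
By interior elliptic estimates and the homogeneity of $\Hy^{n+1}$,
\begin{equation}\label{int}
|\nabla^j\omega|(z)\leq C_jE_1(z),\qquad j=0,1,2,\ldots
\end{equation}
If $D$ is a fundamental domain for $\Gamma$, Fubini's theorem gives
\begin{equation}\label{fub}
\int_M E_r^2
=\int_D|\omega|^2(w)\sum_{\gamma\in\Gamma}\vol\big(D\cap B(\gamma w,r)\big)\,dw
=V(r)\int_M|\omega|^2,
\end{equation}
where $V(r)\leq Ce^{nr}$ is the volume of a ball of radius $r$ in $\Hy^{n+1}$.

We also record the usual cutoff argument in the form in which we use it.

\begin{lem}\label{ground}
Let $\lambda\geq0$ and let $\phi\geq 0$ be a nonzero locally Lipschitz
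function in $L^2(M)$. Suppose that on $\Hy^{n+1}$ it is the supremum of a
family of solutions of $\lap u+\lambda u=0$. Then $\lambda_0\leq\lambda$. If
$\lambda_0=\lambda$, then $\phi$ is smooth and positive and
$\lap\phi+\lambda\phi=0$.
\end{lem}

\begin{prf}
A maximum of finitely many solutions is a weak subsolution, and by the
Lindel\"of property $\phi$ is an increasing limit of such maxima. Hence
$\lap\phi+\lambda\phi\geq0$ weakly. Testing with $\chi^2\phi$, where $\chi$ is
a cutoff function on $M$, we get
$$\int_M|\nabla(\chi\phi)|^2\leq
\lambda\int_M\chi^2\phi^2+\int_M|\nabla\chi|^2\phi^2 .$$
As $M$ is complete we may let $\chi\to1$ with $\sup|\nabla\chi|\to0$. Thus
$\int_M|\nabla\phi|^2\leq\lambda\int_M\phi^2$ and $\lambda_0\leq\lambda$. In
case of equality $\phi$ minimizes the Rayleigh quotient. It is then a smooth
eigenfunction, positive by the strong maximum principle.
\end{prf}

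%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted warped products}\label{model}
We recall the manifolds which occur in the borderline case
\cite[Section 3]{wa}. Let $Y\subset\Hy^{n+1}$ be a totally geodesic subspace
of dimension $k+1$. In the hyperboloid model it determines an orthogonal
splitting $\R^{n+1,1}=\R^{n-k}\oplus\R^{k+1,1}$. Write a point of $\Hy^{n+1}$
as $(\sinh(t)\zeta,\cosh(t)w)$ with $\zeta\in S^{n-k-1}$ and $w\in Y$, and
regard $(t,\zeta)$ as polar coordinates on $\Hy^{n-k}$. This identifies
$\Hy^{n+1}$ with $\Hy^{n-k}\times Y$, with the metric
$$dt^2+\sinh^2(t)\,d\zeta^2+\cosh^2(t)\,g_Y .$$
(For $k=n$ the first factor is a point.) If $\Gamma$ preserves $Y$, then it
preserves the splitting. So it acts by
$\gamma(\xi,w)=(\rho(\gamma)\xi,\gamma w)$ for a homomorphism
$\rho:\Gamma\to O(n-k)$, and $N=Y/\Gamma$ is a hyperbolic manifold. When $N$
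is compact, $M$ is called a {\em twisted warped product} of $\Hy^{n-k}$ and
$N$. To show that $M$ has this form it is therefore enough to find a
$\Gamma$-invariant $Y$ of dimension $k+1$ with compact quotient.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}
Let $M$ be as in Theorem \ref{main} and let $0\neq\omega\in\cH^p(M)$, where
$p\leq n-\delta$. Set
$$k=n-p>n/2,\qquad \lambda=k(n-k),\qquad m=n+1-2p .$$
Since the injectivity radius is bounded below, $E_1$ is bounded. By
(\ref{int}) so is each covariant derivative of $\omega$.

For each $\theta\in S^n$ choose upper half-space coordinates
$(x,y)\in\R^n\times(0,\infty)$ in which $\theta=\infty$, and write
$$\omega=y^m(\alpha+dy\wedge\beta),$$
where $\alpha$ and $\beta$ do not contain $dy$. We view them as functions with
values in the exterior algebra of $\R^n$, with its Euclidean norm $|\cdot|_e$.
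The operators $d_x$, $d_x^*$ and
$\lap_x=\sum\partial_{x^i}^2=-(d_xd_x^*+d_x^*d_x)$ are the Euclidean ones.
The hyperbolic norm of a $p$-form is $y^p$ times its Euclidean norm, and
$p+m=k+1$. So for partial derivatives of any order $j\geq0$ we have
\begin{equation}\label{decay}
|\partial^j\alpha|_e+|\partial^j\beta|_e\leq C_j\,y^{-k-1-j},
\end{equation}
with constants independent of $\theta$. We may therefore define smooth
functions
$$A(x,y)=\int_y^\infty\alpha(x,s)\,ds,\qquad F_\theta=y^kA,$$
and differentiate under the integral sign. By (\ref{decay}), $F_\theta$ and
its hyperbolic gradient are bounded independently of $\theta$.

\begin{lem}\label{eigen}
We have
\begin{equation}\label{pot}
\alpha=-\partial_yA,\qquad \beta=-d_x^*A,\qquad d_xA=0,
\end{equation}
and every coefficient of $F_\theta$ solves $\lap u+\lambda u=0$ on
$\Hy^{n+1}$.
\end{lem}

\begin{prf}
On $p$-forms the hyperbolic Hodge star is $y^{-m}$ times the Euclidean one.
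Hence $d^*\omega=0$ says that $\alpha+dy\wedge\beta$ is coclosed for the
Euclidean metric. This and $d\omega=0$ give
$$d_x^*\alpha=\partial_y\beta,\qquad d_x\alpha=0,\qquad
\partial_y(y^m\alpha)=y^md_x\beta .$$
Integrating the first two equations from $y$ to $\infty$ proves (\ref{pot}).
The third then becomes
$\partial_y(y^m\partial_yA)=y^md_xd_x^*A=-y^m\lap_xA$. Since
$\lap=y^2(\partial_y^2+\lap_x)-(n-1)y\partial_y$ and $2k-n+1=m$, we conclude
that
$$(\lap+\lambda)(y^kA)
=y^{k+2}\Big(\partial_y^2A+\frac my\,\partial_yA+\lap_xA\Big)=0 .$$
\end{prf}

The length of $F_\theta$ does not depend on the choice of coordinates. Indeed,
let $\ell(t)=(x,ye^t)$ be the unit speed ray from $z=(x,y)$ to $\theta$. Let
$\omega^\perp$ be the restriction of $\omega$ to $\dot\ell^\perp$, and let
$\mathcal P_t$ be parallel translation from $\ell(t)$ back to $z$. The
orthonormal forms $dx^i/y$ are parallel along $\ell$, and with respect to them
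$\omega^\perp$ has the coefficients of $y^{k+1}\alpha$. Substituting $s=ye^t$
in the definition of $A$, we find
\begin{equation}\label{ray}
\phi_\theta(z):=|F_\theta(z)|_e=
\Big|\int_0^\infty e^{-kt}\,\mathcal P_t\,\omega^\perp(\ell(t))\,dt\Big| .
\end{equation}
This shows that $\phi_\theta(z)$ is continuous in $(z,\theta)$ and that
$\phi_{\gamma\theta}(\gamma z)=\phi_\theta(z)$ for $\gamma\in\Gamma$. Hence
$$\phi=\max_{\theta\in S^n}\phi_\theta$$
is a function on $M$. It is Lipschitz because the $F_\theta$ are uniformly
Lipschitz, and it is nonzero by (\ref{pot}).

\begin{lem}\label{l2}
The function $\phi$ belongs to $L^2(M)$.
\end{lem}

\begin{prf}
By (\ref{int}), $|\omega|(\ell(t))\leq C_0E_{t+1}(z)$ for every ray $\ell$
from $z$. So (\ref{ray}) gives
$\phi\leq C_0\int_0^\infty e^{-kt}E_{t+1}\,dt$. By Minkowski's inequality and
(\ref{fub}),
$$\|\phi\|_{L^2(M)}\leq
C\|\omega\|_{L^2(M)}\int_0^\infty e^{(n/2-k)t}\,dt<\infty .$$
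\end{prf}

Now $\phi$ is the supremum of the eigenfunctions $\langle F_\theta,c\rangle_e$,
where $\theta\in S^n$ and $c$ is a constant $p$-form on $\R^n$ of length one.
Lemma \ref{ground} and Theorem \ref{sul} give
$$\delta(n-\delta)=\lambda_0\leq\lambda=k(n-k).$$
But $k\geq\delta>n/2$, and $s(n-s)$ is strictly decreasing for $s\geq n/2$.
So $k=\delta$, that is, $p=n-\delta$. This proves part 1.

We turn to part 2. Here $\lambda=\lambda_0$, so by Lemma \ref{ground} $\phi$
is itself a smooth positive solution of $\lap\phi+\lambda\phi=0$. We use this
to express $\omega$ in terms of $\phi$, once for each limit point, and then
compare the expressions.

\medskip\noindent
{\bf Step 1.} {\em For each $\theta\in\Lambda$ we have $F_\theta=\phi\,c$,
where $c$ is a constant $p$-form of length one depending on $\theta$.}

Suppose $\phi_\theta(z)=\phi(z)$ for some $z$ and $\theta$, and put
$c=F_\theta(z)/\phi(z)$. The eigenfunction $\phi-\langle F_\theta,c\rangle_e$
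on $\Hy^{n+1}$ is nonnegative and vanishes at $z$. By the strong maximum
principle it vanishes identically. Since $|F_\theta|_e\leq\phi$, it follows
that $F_\theta=\phi\,c$ everywhere.

In particular the set $\{\theta\in S^n:\phi_\theta\equiv\phi\}$ is nonempty.
It is closed and $\Gamma$-invariant, and $\Gamma$ is nonelementary because
$\delta>0$. So this set contains $\Lambda$, and the previous paragraph applies
to every $\theta\in\Lambda$.

\medskip\noindent
{\bf Step 2.} {\em Let $v_\theta$ be the unit vector field on $\Hy^{n+1}$
pointing to $\theta$, and let $X_\theta=k\phi\,v_\theta-\nabla\phi$. Then}
\begin{equation}\label{key}
i_{X_\theta}\omega=0,\qquad |\omega|=|X_\theta|
\qquad\text{for all }\theta\in\Lambda .
\end{equation}

In the coordinates attached to $\theta$ we have $A=hc$ with $h=y^{-k}\phi$.
Also $v_\theta=y\partial_y=\nabla\log y$, so
$X_\theta=-y^k\nabla h=-y^{k+2}\nabla^eh$, where
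$\nabla^eh=(\nabla_xh,\partial_yh)$ is the Euclidean gradient. The equations
(\ref{pot}) become
$$\alpha=-(\partial_yh)\,c,\qquad\beta=i_{\nabla_xh}\,c,\qquad
d_xh\wedge c=0 .$$
The form $\tau=y^{-p-1}dy\wedge c$ has hyperbolic length one, and these
equations say that
$$\omega=-y^m\,i_{\nabla^eh}(dy\wedge c)=i_{X_\theta}\tau,\qquad
X_\theta^\flat\wedge\tau=0 .$$
Now (\ref{key}) follows from the identities $i_Xi_X=0$ and
$|i_X\tau|^2+|X^\flat\wedge\tau|^2=|X|^2|\tau|^2$.

\medskip\noindent
{\bf Step 3.} Let $Y$ be the smallest totally geodesic subspace whose boundary
at infinity contains $\Lambda$. It is $\Gamma$-invariant and does not depend
on $\omega$. Fix $z\in Y$. In the Klein ball model centered at $z$ we have
$v_\theta(z)=\theta$, and $Y$ is the intersection of the ball with the affine
hull of $\Lambda$. So $T_zY$ is spanned by the differences
$v_\theta-v_{\theta'}$ with $\theta,\theta'\in\Lambda$. We have
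\begin{align*}
X_\theta-X_{\theta'}&=k\phi\,(v_\theta-v_{\theta'}),\\
|X_\theta|^2-|X_{\theta'}|^2&=-2k\phi\,
\langle\nabla\phi,v_\theta-v_{\theta'}\rangle .
\end{align*}
Therefore (\ref{key}) gives
\begin{equation}\label{tan}
i_v\omega=0,\qquad\langle\nabla\phi,v\rangle=0
\qquad\text{for all }v\in T_zY .
\end{equation}

By the second equation $\phi$ is a positive constant on the closed subset
$N=Y/\Gamma$ of $M$. On the other hand $\phi$ tends to zero at infinity in
$M$, since it is Lipschitz and square integrable and the injectivity radius is
bounded below. Hence $N$ is compact. It follows that $\Lambda$ is the whole
boundary sphere of $Y$, so $\dim Y=\delta+1$. By Section \ref{model}, $M$ is a
twisted warped product of $\Hy^{n-\delta}$ and $N$.

Finally, $Y$ has codimension $p$. The first equation in (\ref{tan}) thus says
that $\omega(z)$ is a multiple of the volume form of the normal space to $Y$
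at $z$. For $\theta\in\Lambda$ the vector $v_\theta(z)$ is tangent to $Y$, so
(\ref{key}) and (\ref{tan}) give $|\omega|^2=k^2\phi^2+|\nabla\phi|^2>0$ at
$z$. This holds for every nonzero $\omega\in\cH^p(M)$. Evaluation at $z$ is
therefore an injective linear map from $\cH^p(M)$ to a line, and
$\dim\cH^{n-\delta}(M)=1$. Theorem \ref{main} is proved.
\hfill$\square$

\bigskip

Wang leaves open whether his argument can be carried over to manifolds with
cusps of intermediate rank. The proof above makes no use of the structure of
the ends, and with small changes it applies to any $\Gamma$.

\begin{thm}\label{gen}
Let $M=\Hy^{n+1}/\Gamma$ be a complete hyperbolic manifold with
$\cH^p(M)\neq0$ for some $p<n/2$. Then $\lambda_0\leq p(n-p)$. If equality
holds, then $\dim\cH^p(M)=1$, and $\Gamma$ preserves a totally geodesic
subspace $Y$ of codimension $p$ such that $Y/\Gamma$ has finite volume.
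\end{thm}

\begin{prf}
Fix $o\in\Hy^{n+1}$. Integrating $E_r(o)^2\leq E_{r+1}^2$ over a small ball
about $o$ which embeds in $M$, we get $E_r(o)\leq Ce^{nr/2}$ from (\ref{fub}).
So $|\nabla^j\omega|(z)\leq C_je^{n\,d(o,z)/2}$ by (\ref{int}). At time $t$ on
a ray to $\theta$ which starts in a given compact set, (\ref{decay}) therefore
holds with an extra factor $Ce^{nt/2}$, uniformly in $\theta$. Since $k>n/2$,
the construction of $\phi$ and Lemmas \ref{eigen} and \ref{l2} go through,
with $\phi$ now locally Lipschitz. Lemma \ref{ground} gives the inequality.

Assume equality, and let $\delta$ now denote the critical exponent of
$\Gamma$. By \cite[Theorem 2.17]{su}, $\lambda_0=n^2/4$ if $\delta\leq n/2$,
and $\lambda_0=\delta(n-\delta)$ otherwise. So $\delta=k>n/2$, and $\Gamma$ is
nonelementary because elementary groups have exponent at most $n/2$. Steps 1
and 2 and the proof of (\ref{tan}) are unchanged. By the Harnack inequality on
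$\Hy^{n+1}$, $\phi$ has a positive lower bound on the unit neighborhood of
$Y$. The volume of the quotient of this neighborhood is a positive constant
times $\vol(Y/\Gamma)$, so $\phi\in L^2(M)$ forces $\vol(Y/\Gamma)<\infty$. A
lattice acting on $Y$ has critical exponent $\dim Y-1$. Hence $\dim Y=k+1$,
and the last paragraph of Step 3 applies.
\end{prf}

\begin{rmk}
The inequality in Theorem \ref{gen} is due to Carron and Pedon \cite{cp}.
Carron \cite{ca} obtains the invariant subspace, for oriented $M$, under the
additional hypothesis that a natural map
$\cH^{n+1-p}(M)\to H^{n+1-p}(M,E)$ is nonzero, where $E$ is the union of the
unbounded components of the thin part. That hypothesis is not needed here.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{cs} L. Caffarelli and L. Silvestre, {\em An extension problem related
to the fractional Laplacian}, Comm. Partial Differential Equations {\bf 32}
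(2007), 1245--1260.

\bibitem{cgh} D. Calderbank, P. Gauduchon and M. Herzlich, {\em Refined Kato
inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal.
{\bf 173} (2000), 214--255.

\bibitem{ca} G. Carron, {\em Rigidity and $L^2$ cohomology of hyperbolic
manifolds}, Ann. Inst. Fourier {\bf 60} (2010), 2307--2331; arXiv:0910.5887.

\bibitem{cp} G. Carron and E. Pedon, {\em On the differential form spectrum of
hyperbolic manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 3} (2004),
705--747; arXiv:math/0303348.

\bibitem{cmw} C. Connell, D. B. McReynolds and S. Wang, {\em The natural flow
and the critical exponent}, arXiv:2302.12665.

\bibitem{gr} M. Gromov, {\em K\"ahler hyperbolicity and $L_2$-Hodge theory},
J. Differential Geom. {\bf 33} (1991), 263--292.

\bibitem{iz} H. Izeki, {\em Limit sets of Kleinian groups and conformally flat
Riemannian manifolds}, Invent. Math. {\bf 122} (1995), 603--625.

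\bibitem{ka} M. Kapovich, {\em Homological dimension and critical exponent of
Kleinian groups}, Geom. Funct. Anal. {\bf 18} (2009), 2017--2054;
arXiv:math/0701797.

\bibitem{ma} R. Mazzeo, {\em The Hodge cohomology of a conformally compact
metric}, J. Differential Geom. {\bf 28} (1988), 309--339.

\bibitem{mp} R. Mazzeo and R. Phillips, {\em Hodge theory on hyperbolic
manifolds}, Duke Math. J. {\bf 60} (1990), 509--559.

\bibitem{su} D. Sullivan, {\em Related aspects of positivity in Riemannian
geometry}, J. Differential Geom. {\bf 25} (1987), 327--351.

\bibitem{wa} X. Wang, {\em On the $L^2$-cohomology of a convex cocompact
hyperbolic manifold}, Duke Math. J. {\bf 115} (2002), 311--327;
arXiv:math/0210163.

\end{thebibliography}

\end{document}
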